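\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathbf T}

\begin{document}

\title{Diffractive light quark and gluon multijet production at hadron colliders to all orders in gluon exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent diffractive production of $n$ massless jets by a quark or a gluon is studied at lowest order in the parton splittings, at finite $N_c$, and to all orders in the number of gluons exchanged with the target. We call a helicity set extremal if the total helicity changes by $n-1$ units; all dijet amplitudes are of this kind. For these sets we give the amplitude in closed form for every $n$ and $t$. We prove that at $t=0$ it equals an integral, over scales harder than the jets, of products of two amplitudes with fewer jets. It therefore has no local power correction of any twist. For two exchanged gluons it becomes a sum of products of two Parke--Taylor factors, multiplied by the hard tail of the differential gluon distribution. We also prove the converse: every other nonvanishing helicity amplitude contains the integrated gluon distribution. The case $n=2$ corrects the dijet formulas of Yuan and Chao.
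\end{abstract}

\maketitle

\section{Introduction}

Hard diffraction probes the Pomeron at distances where perturbative QCD applies. At lowest order the Pomeron consists of two gluons in a color singlet. A diffractive amplitude is then an integral over their transverse momentum $l_T$, weighted by the differential gluon distribution $f(x;l_T^2)=\partial[xg(x,l_T^2)]/\partial\ln l_T^2$. Usually all $l_T$ below the hard scale contribute, and the amplitude is proportional to the integrated distribution $xg$~\cite{vm}. The dissociation of a real photon into two massless jets is an exception. There the region of $l_T$ below the jet transverse momentum $k_T$ drops out exactly at $t=0$~\cite{NZ}.

In hadron collisions the analogous reactions are the coherent diffractive ones, in which the entire exchange enters the hard scattering~\cite{CFS}. Yuan and Chao~\cite{YC} treated $gp\to q\bar qp$, $qp\to qgp$ and $gp\to ggp$. Their main finding was that all three share this exception, so that they measure $f$ at the scale $k_T^2$. That calculation is restricted to two jets and two exchanged gluons.

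Later work went further in several directions. Multiple exchange in diffractive dijet production was summed for neutral projectiles in Ref.~\cite{NSS} and for colored ones in Ref.~\cite{NSZ}. Diffractive radiation by a quark was calculated in Ref.~\cite{KST}, and the two-gluon impact factors of all three channels are known at any $t$~\cite{HMMS}. Three-parton amplitudes with any number of exchanges are available for an incident photon~\cite{BGSW}, quark~\cite{IM} and gluon~\cite{CGS}. At arbitrary multiplicity, Motyka and Sta\'sto~\cite{MS} found the wave function and the fragmentation amplitude of equal-helicity gluons, and recovered the Parke--Taylor amplitude for one exchanged gluon. All-multiplicity formulas also exist in self-dual backgrounds~\cite{AMS}, but the field of a proton is not self-dual. To our knowledge it has not been determined for which multijet amplitudes the soft region cancels, nor whether the cancellation survives multiple exchange beyond two jets.

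In this paper we settle both questions at tree level. Let an incident parton of helicity $h_a$ produce $n$ partons of helicities $h_i$. We call the helicity set \emph{extremal} if $|\sum_ih_i-h_a|=n-1$. Our results are the following.
\begin{enumerate}
\item For every extremal set, every $n$ and any number of exchanged gluons, the forward amplitude obeys the exact formula~(\ref{main}). Only configurations in which the target gives hard and opposite kicks to two groups of partons contribute.
\item With two exchanged gluons the forward extremal amplitude is given explicitly by Eq.~(\ref{two}). It involves $f$ only at or above the jet scales.
\item Every other nonvanishing helicity amplitude contains $xg$. The property found in Ref.~\cite{YC} thus holds \emph{if and only if} the helicity set is extremal.
\end{enumerate}

Our starting formula, Eq.~(\ref{B}), is a direct extension of Ref.~\cite{MS} to quarks, exact color and Wilson lines. The new step is a quadratic differential equation for this amplitude. It uses the fact that the antiholomorphic derivative of a pole is a delta function, an idea we take from the holomorphic anomaly and the recursion relations for vacuum amplitudes~\cite{CSW}.

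The approximations are those of Ref.~\cite{YC}. The diffractive mass satisfies $M_X^2\ll s$, the jets lie at comparable rapidities, and the off-diagonal gluon distribution is replaced by the diagonal one at $x=M_X^2/s$. We treat the partonic process only. Interactions of the spectator partons, which break factorization in hadron collisions, are not included, and neither are projectile loops.

The amplitudes are derived in Sec.~II, where we also recalculate the dijet case as a check. Section~III gives the cross sections, and Sec.~IV concludes.

\section{The amplitude formulas for the partonic processes}

Let $q$ and $p$ be the light-like momenta of the incident parton $a$ and of the proton, with $s=2p\cdot q$. The outgoing partons have the Sudakov decomposition $k_i^\mu=z_iq^\mu+\beta_ip^\mu+k_{iT}^\mu$, with $\sum z_i=1$. We write transverse vectors as complex numbers, $k_i=k_{ix}+ik_{iy}$, and define
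\begin{equation}
v_i=\frac{k_i}{z_i},\qquad v_{ij}=v_i-v_j,\qquad K_S=\sum_{i\in S}k_i,\qquad Z_S=\sum_{i\in S}z_i
\end{equation}
for any set $S$ of partons. A bar on a momentum denotes complex conjugation, and $[j]=\{1,\dots,j\}$. The momentum transfer is $\Delta=K_{[n]}$, with $t=-|\Delta|^2$. We assume generic kinematics: $v_{ij}\ne0$, and $K_S\neq0$ for every nonempty proper subset $S$.

At high energy a parton crossing the target at transverse position $y$ is multiplied by a Wilson line $U(y)$~\cite{eik}. The incident parton first splits into $m$ partons with light-front wave function $\Psi_m$. These cross the target, and each then fragments into a cluster $c$ of final partons with amplitude $F_c$. Summing over all partitions of $[n]$ into clusters $c_1,\dots,c_m$,
\begin{equation}
\label{gen}
{\cal M}=\sum_{\{c_r\}}\prod_rF_{c_r}\int d\mu_m\;\tilde U(l_1)\otimes\cdots\otimes\tilde U(l_m)\,
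\Psi_m(K_{c_1}-l_1,\dots,K_{c_m}-l_m).
\end{equation}
Here a tilde denotes the transform $\int d^2y\,e^{-i\vec l\cdot\vec y}$, and
\begin{equation}
d\mu_m=(2\pi)^2\delta^2\Big(\Delta-\sum_rl_r\Big)\prod_r\frac{d^2l_r}{(2\pi)^2}.
\end{equation}
Intermediate flavors, colors and helicities are summed. Starting from $F=1$ for one parton and $\Psi_1=1$, light-front perturbation theory~\cite{LB,MS} gives
\begin{equation}
\label{rec}
s_cF_c=\sum V\,F_{c'}F_{c''}+\cdots,\qquad
-M_m^2\Psi_m=\sum_{i<j}\frac{V}{z_i+z_j}\,\Psi_{m-1}+\cdots .
\end{equation}
In these equations $V$ is the $1\to2$ vertex, $s_c=\sum_{i<j\in c}z_iz_j|v_{ij}|^2$, and $M_m^2=\sum_{i\le m}|k_i|^2/z_i$. The dots stand for the four-gluon and instantaneous $1\to3$ vertices. For $U=1$ and $n\ge2$ the amplitude vanishes, since it is the overlap of two eigenstates with masses $0$ and $M_X>0$.

The diffractive amplitude is the average $\langle{\cal M}\rangle$ over the target fields. The cross section is
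\begin{equation}
\label{xs}
\frac{d\hat\sigma}{dt}\Big|_{t=0}=4\pi^2\int\prod_i\frac{dz_i\,d^2k_i}{16\pi^3z_i}\,
\delta\Big(1-\sum z_i\Big)\,\delta^2\Big(\sum k_i\Big)\,\overline{|\langle{\cal M}\rangle|^2},
\end{equation}
with the usual factor for identical partons.

We assume that the ensemble of fields is color neutral and invariant under rotations about the beam axis, as for an unpolarized target. It need not be Gaussian or weak. In the all-order derivation we take $U-1$ to be smooth and rapidly decreasing, uniformly over the ensemble. A field with a hard tail is understood with a smooth cutoff, and the formulas hold for every value of that cutoff.

\subsection{$ap\to n~{\rm jets}+p$ with extremal helicities}

Each $1\to2$ vertex changes the total helicity by $\pm1$, and each $1\to3$ vertex leaves it unchanged. Hence $H=\sum h_i-h_a$ satisfies $|H|\le n-1$. In an extremal set all vertices are cubic and change the helicity in the same direction. We take $H=n-1$; the opposite case follows by parity. Since helicity is conserved along quark lines, the processes are
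\begin{equation}
\label{list}
\begin{aligned}
g^+&\to g^+\cdots g^+, &\qquad g^-&\to g^-g^+\cdots g^+,\\
q^\pm&\to q^\pm g^+\cdots g^+, &\qquad g^-&\to q^\pm\bar q^\mp g^+\cdots g^+,
\end{aligned}
\end{equation}
and their charge conjugates. The helicity of each internal line is fixed by the external ones.

To treat all four together we describe color by $(N_c+1)\times(N_c+1)$ matrices. A gluon is represented by $\tau=\sqrt2\,t^b$ in the upper block. A quark of color $j$ is $\tau=|j\rangle\langle N_c+1|$, and an antiquark is the transpose of this. We extend $U$ by $1$ in the last entry. An outgoing parton carries $e_i=\tau_i^\dagger$, and crossing the target replaces $e$ by $U^\dagger eU$. With a suitable choice of phases, all the vertices~\cite{LB} with $h_1+h_2-h_c=1$ take the form
\begin{equation}
\label{V}
V(c\to1,2)=g_s\,\frac{z_c^{h_c}}{z_1^{h_1}z_2^{h_2}}\,X(1,2)\,\tr\big(\tau_c[e_1,e_2]\big),\qquad
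X(1,2)=z_2\bar k_1-z_1\bar k_2 .
\end{equation}

The helicity factors cancel on internal lines and leave $\prod z_i^{-h_i}$. The sum over the color of $c$ replaces $e_c$ by $[e_1,e_2]$. For a $q\bar q$ pair this commutator has an extra part proportional to the unit matrices of the two blocks. That part commutes with $U$ and with all gluons and is orthogonal to $\tau_a$, so it drops out. An incident real photon is covered by taking $\tau_a\propto{\rm diag}(1,\dots,1,0)$ in the last process of Eq.~(\ref{list}).

Because $X$ is antisymmetric, expanding the commutators gives a sum over orderings of the $e_i$, in which only neighbors merge. The ordered solutions of Eq.~(\ref{rec}) are~\cite{MS}
\begin{equation}
\label{sol}
\phi(1,\dots,r)=\frac1{v_{12}v_{23}\cdots v_{r-1,r}},\qquad
\psi(1,\dots,m)=\frac{(-1)^{m-1}z_1\cdots z_m}{K_{[1]}\cdots K_{[m-1]}} .
\end{equation}
Both are easily checked. In the first recursion, the splitting between $j$ and $j+1$ contributes $v_{j,j+1}\,\phi\sum_{i\le j<i'}z_iz_{i'}\bar v_{ii'}$. The sum over $j$ telescopes to $\phi\sum_{i<i'}z_iz_{i'}|v_{ii'}|^2=s_c\phi$. In the second, merging $j$ and $j+1$ contributes $-K_{[j]}\bar v_{j,j+1}\psi$. Since $K_{[m]}=0$, these terms add up to $-\psi\sum k_i\bar v_i=-M_m^2\psi$.

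Substituting in Eq.~(\ref{gen}), we obtain
\begin{equation}
\label{M}
{\cal M}=g_s^{n-1}\prod_iz_i^{-h_i}\sum_{\sigma\in S_n}\tr\big[\tau_a\,B(\sigma_1,\dots,\sigma_n)\big],
\end{equation}
where
\begin{equation}
\label{B}
B(1,\dots,n)=\sum_{c_1|\cdots|c_m}(-1)^{m-1}\int d\mu_m\,
\frac{\tilde E_{c_1}(l_1)\cdots\tilde E_{c_m}(l_m)}{(Q_1-L_1)\cdots(Q_{m-1}-L_{m-1})} .
\end{equation}
The sum runs over all ways of cutting the list $1,\dots,n$ into consecutive clusters. We have set $Q_r=K_{c_1}+\dots+K_{c_r}$, $L_r=l_1+\dots+l_r$, and, for $c=\{i,\dots,j\}$,
\begin{equation}
E_c(y)=Z_c\,\phi(i,\dots,j)\;U^\dagger(y)\,e_i\cdots e_j\,U(y).
\end{equation}
These formulas hold at any $t$ and in any target field. We use Eq.~(\ref{B}) also for a sublist $S$, with $\Delta$ replaced by $K_S$. It then describes the dissociation into $S$ of a parton with fraction $Z_S$ and no transverse momentum.

We shall need one algebraic identity. Define $\Sigma_j$ by
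\begin{equation}
\sum_{c_1|\cdots|c_m}(-1)^{m-1}\frac{\prod_rZ_{c_r}\phi(c_r)}{Q_1\cdots Q_{m-1}}=\phi(1,\dots,j)\,\Sigma_j ,
\end{equation}
where the list $1,\dots,j$ is cut. A cut after parton $u$ supplies the factor $-v_{u,u+1}/K_{[u]}$. Sorting the terms by the last cut gives
\begin{equation}
\Sigma_j=Z_{[j]}-\sum_{u=1}^{j-1}\Sigma_u\,\frac{v_{u,u+1}}{K_{[u]}}\,(z_{u+1}+\dots+z_j).
\end{equation}
Now $\sum_uv_{u,u+1}(z_{u+1}+\dots+z_j)=Z_{[j]}v_1-K_{[j]}$, so by induction
\begin{equation}
\label{Sigma}
\Sigma_j=K_{[j]}/v_1 .
\end{equation}
In particular $\Sigma_n=0$ at $\Delta=0$.

Each $\tilde E_c$ is the sum of a $\delta^2(l)$ term, in which the cluster does not scatter, and a rapidly decreasing function. The term of Eq.~(\ref{B}) in which nothing scatters is proportional to $\delta^2(\Delta)\Sigma_n=0$, and we omit it. In the other terms the delta functions set some $L_r$ equal to one another, to $0$, or to $\Delta$. Poles in the same variable are distinct, because $K_S\ne0$. All the integrals therefore converge absolutely.

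\subsection{The forward amplitude to all orders}

We set $\Delta=0$ and rescale all jet momenta by a complex number, $k_i\to\zeta k_i$, at fixed $z_i$. The factors $\phi$ are holomorphic for $\zeta\ne0$, and the measure does not change. Any dependence on $\bar\zeta$ comes from
\begin{equation}
\frac{\partial}{\partial\bar\zeta}\,\frac1{\zeta Q_r-L_r}=\pi\bar Q_r\,\delta^2(\zeta Q_r-L_r).
\end{equation}
This delta function splits the measure,
\begin{equation}
\delta^2(\zeta Q_r-L_r)\,d\mu_m=(2\pi)^{-2}\,d\mu_r\,d\mu_{m-r},
\end{equation}
where the two factors have total transfers $\zeta Q_r$ and $-\zeta Q_r$. For $r'>r$ the denominators become $\zeta(Q_{r'}-Q_r)-(L_{r'}-L_r)$, which involve only the clusters to the right of the cut. The sign factorizes as $(-1)^{m-1}=-(-1)^{r-1}(-1)^{m-r-1}$. For a fixed position $j$ of this cut, the remaining cuts on its two sides are summed independently. Hence, in every target field,
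\begin{equation}
\label{dbar}
\frac{\partial}{\partial\bar\zeta}B(1,\dots,n)_{\zeta k}
=-\frac1{4\pi}\sum_{j=1}^{n-1}\bar K_{[j]}\,B(1,\dots,j)_{\zeta k}\,B(j+1,\dots,n)_{\zeta k},
\end{equation}
where the subscript gives the momenta at which $B$ is evaluated.

We now average over the target. A common rotation of the jets and the field by an angle $\theta$ multiplies $B$ by $e^{-i(n-1)\theta}$, since each term has $n-m$ denominators $v_{i,i+1}$ and $m-1$ denominators $Q_r-L_r$. The ensemble is rotationally invariant, so
\begin{equation}
G=\zeta^{n-1}\big\langle B(1,\dots,n)_{\zeta k}\big\rangle
\end{equation}
depends only on $\lambda=|\zeta|$. On the positive real axis we then have $\partial G/\partial\bar\zeta=\frac12\,dG/d\lambda$.

It remains to find the boundary value. The function $G(\lambda)$ is the average of Eq.~(\ref{B}) at the original momenta, with $Q_r-L_r$ replaced by $Q_r-L_r/\lambda$. The numerators decrease rapidly, so the denominators may be replaced by $Q_r$ as $\lambda\to\infty$. The $l_r$ integrals then put all clusters at the same point $y$, where neighboring factors $UU^\dagger$ cancel. What is left of the field dependence is the same for every way of cutting the list:
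\begin{equation}
G(\infty)=\phi(1,\dots,n)\,\Sigma_n\int d^2y\,\big\langle U^\dagger e_1\cdots e_nU-e_1\cdots e_n\big\rangle=0 .
\end{equation}
Integrating Eq.~(\ref{dbar}) from $\lambda=1$ to infinity gives our main result,
\begin{equation}
\label{main}
\boxed{\;\big\langle B(1,\dots,n)\big\rangle_{t=0}
=\frac1{2\pi}\sum_{j=1}^{n-1}\bar K_{[j]}\int_1^\infty\! d\lambda\,\lambda^{n-1}
\big\langle B(1,\dots,j)_{\lambda k}\,B(j+1,\dots,n)_{\lambda k}\big\rangle .\;}
\end{equation}
The right-hand side is a double parton scattering amplitude. Two collinear partons cross the same target field, receive the transverse momenta $\pm\lambda K_{[j]}$ with $\lambda\ge1$, and dissociate into the two groups of jets.

Two consequences follow. Let $\kappa$ be the smallest $|K_S|$ among the nonempty proper subsets.

First, suppose that the target field contains only transverse momenta $|l|\le\Lambda$. Each factor on the right of Eq.~(\ref{main}) needs at least $\kappa/\Lambda$ gluons to absorb its momentum. The contribution of $\nu$ exchanged gluons therefore vanishes \emph{exactly} whenever
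\begin{equation}
\label{gap}
\nu\Lambda<2\kappa .
\end{equation}
For $n=\nu=2$ this is the cancellation of the region $l_T<k_T$.

Second, take any smooth field, however strong. In $B(1,\dots,j)_{\lambda k}$ the transfers add up to $\lambda K_{[j]}$, so one of them has modulus at least $\lambda\kappa/n$. This factor thus decreases faster than any power of $\lambda$, and so does the other one. By Eq.~(\ref{main}) the forward amplitude decreases faster than any power of the jet scale. Its expansion in local operators, built from $U$ and its derivatives at one point, vanishes at every twist. A power-like amplitude can come only from the hard tail of the target field.

\subsection{Two-gluon exchange for any number of jets}

We expand $U=1+i\chi^bt^b+\cdots$. The two-gluon exchange model corresponds to
\begin{equation}
\label{w}
\big\langle\tilde\chi^b(l)\tilde\chi^{b'}(-l)\big\rangle=(2\pi)^2\delta^{bb'}w(l),\qquad
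w(l)=\frac{4\pi\alpha_s}{N_c^2-1}\,\frac{f(x;|l|^2)}{|l|^4}.
\end{equation}
This normalization gives the usual dipole cross section $(\pi^2/N_c)\alpha_sr^2xg$ at small size $r$. Each factor in Eq.~(\ref{main}) must absorb a nonzero momentum, so we need both only to first order in $\chi$.

Consider a list $1,\dots,r$ with total momentum $K$. To first order, $U^\dagger e_iU=e_i+i\chi^b\,\T_i^be_i$, where the color generator acts as $\T_i^be_i=[e_i,t^b]$. Let the gluon act on $e_i$, and let $i$ lie in the cluster $u+1,\dots,u'$. Cuts to the left of this cluster have $L=0$, and cuts to its right have $L=K$.

We put $v_0=v_{r+1}=0$ and take out the common factor $\phi(1,\dots,r)$. By Eq.~(\ref{Sigma}), the cut after $u$, summed over all cuts further left, has weight $-v_{u,u+1}/v_1$. The same identity for the reversed list gives the weight $v_{u',u'+1}/v_r$ on the right. Both weights equal $1$ when there is no cut, that is, for $u=0$ or $u'=r$. At fixed $z_j$ the sums over $u$ and $u'$ telescope:
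\begin{equation}
\sum_{u<i\le u'}\frac{-v_{u,u+1}\,v_{u',u'+1}}{v_1v_r}\sum_{j=u+1}^{u'}z_j
=\sum_{j=1}^rz_j\,\frac{v_{\min(i,j)}\,v_{\max(i,j)}}{v_1v_r}=\frac{Kv_i}{v_1v_r}.
\end{equation}
The one-gluon amplitude is therefore $B=iK\tilde\chi^b(K)R^b$, with the Parke--Taylor factor
\begin{equation}
\label{R}
R^b(1,\dots,r)=\frac{\sum_iv_i\T_i^b}{v_1\,v_{12}\cdots v_{r-1,r}\,v_r}\;e_1\cdots e_r .
\end{equation}

Under $k\to\lambda k$ the product $KR^b$ scales as $\lambda^{1-r}$. The $\lambda$ integral in Eq.~(\ref{main}) then reduces to
\begin{equation}
\begin{gathered}
2\pi|K|^2\int_1^\infty\lambda\,d\lambda\,w(\lambda K)=\frac{4\pi^2\alpha_s}{N_c^2-1}\,{\cal I}(|K|^2),\\
{\cal I}(Q^2)\equiv\int_{Q^2}^\infty\frac{dl_T^2}{l_T^4}\,f(x;l_T^2),
\end{gathered}
\end{equation}
and we find
\begin{equation}
\label{two}
\boxed{\;\big\langle B(1,\dots,n)\big\rangle_{t=0}=\frac{4\pi^2\alpha_s}{N_c^2-1}\sum_{j=1}^{n-1}
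K_{[j]}\,{\cal I}\big(|K_{[j]}|^2\big)\,R^b(1,\dots,j)\,R^b(j+1,\dots,n).\;}
\end{equation}
This relation is linear in $f$, so it identifies the azimuthal average of the integrand at each $l_T$. It therefore holds for any $f$ for which ${\cal I}$ converges, with no cutoff. For slowly varying $f$ we have ${\cal I}(Q^2)\approx f(x;Q^2)/Q^2$.

As a check we can expand Eq.~(\ref{gen}) directly. Let $C_r$ be the Casimir of parton $r$. The terms with both gluons on one parton carry $-\frac12\sum C_r=-\frac12C_a+\sum_{r<r'}\T_r\cdot\T_{r'}$. The $C_a$ term multiplies the vanishing $U=1$ amplitude. For any helicities this leaves
\begin{equation}
\label{direct}
\langle{\cal M}\rangle=\sum_{\{c_r\}}\prod_rF_{c_r}\int d^2l\,w(l)\sum_{r<r'}\T_r\cdot\T_{r'}
\big[\Psi_m-\Psi_m(K_{c_r}-l,\,K_{c_{r'}}+l)\big],
\end{equation}
where only the shifted arguments are shown. For $n=3$ we insert Eq.~(\ref{sol}), take partial fractions, and use the azimuthal average $1/(K-l)\to\theta(|K|-|l|)/K$. The result is
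\begin{align}
\langle B(1,2,3)\rangle=\frac{4\pi^2\alpha_s}{N_c^2-1}\Big[&{\cal I}(|k_1|^2)\,
\frac{z_1\,\T_1\cdot(v_2\T_2+v_3\T_3)}{v_2v_{23}v_3}\nonumber\\
-{}&{\cal I}(|k_3|^2)\,\frac{z_3\,(v_1\T_1+v_2\T_2)\cdot\T_3}{v_1v_{12}v_2}\Big]e_1e_2e_3,
\end{align}
in agreement with Eq.~(\ref{two}).

\subsection{$ap\to n~{\rm jets}+p$ with the other helicities}

We now take $n\ge3$ and a non-extremal set, $|H|\le n-3$, which conserves flavor and helicity along the quark lines. Any number of such lines is allowed. Expanding Eq.~(\ref{direct}) for $l_T$ much smaller than the jet scale $\mu$, and averaging over the azimuth, we obtain the logarithmic term
\begin{gather}
\langle{\cal M}\rangle_{\rm log}=\frac{4\pi^2\alpha_s}{N_c^2-1}\,xg(x,\mu^2)\,{\cal C},\label{log}\\
{\cal C}=-\frac14\sum_{\{c_r\}}\prod_rF_{c_r}\sum_{r<r'}\T_r\cdot\T_{r'}\,(\nabla_r-\nabla_{r'})^2\Psi_m .\label{C}
\end{gather}
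For extremal sets ${\cal C}=0$ by Eq.~(\ref{two}). We show that here it cannot vanish identically.

Apart from an overall product of $\sqrt{z_i}$, ${\cal C}$ is a rational function of $z_i$, $k_i$ and $\bar k_i$. We may thus continue it to complex values, with $k_i$ and $\bar k_i$ independent, and examine a generic point of the surface $M_X^2=\sum k_i\bar k_i/z_i=0$. For $n\ge3$ this quadratic form is irreducible. All other denominators in Eq.~(\ref{rec}) are momentum fractions or quadratic forms of lower rank, so they do not vanish at such a point. Only the term $m=n$ is singular there.

By Eq.~(\ref{rec}), $\Psi_n=-{\cal A}_0/M_X^2$ plus regular terms. Light-front energy is conserved on this surface, so ${\cal A}_0$ is, up to a sign, the on-shell tree amplitude for $a\to1,\dots,n$ in the vacuum. Using $(\nabla_i-\nabla_j)M_X^2=2(\vec v_i-\vec v_j)$, we find
\begin{equation}
\label{pole}
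{\cal C}=\frac{2}{(M_X^2)^3}\sum_{i<j}v_{ij}\bar v_{ij}\;\T_i\cdot\T_j\,{\cal A}_0+O\big((M_X^2)^{-2}\big).
\end{equation}

Suppose that ${\cal C}$ vanishes identically. In terms of four-vectors, $z_iz_jv_{ij}\bar v_{ij}=2k_i\cdot k_j$ and $z_i=p\cdot k_i/p\cdot q$. Equation~(\ref{pole}) then requires
\begin{equation}
\label{allp}
\sum_{i<j}\frac{k_i\cdot k_j}{(p\cdot k_i)(p\cdot k_j)}\;\T_i\cdot\T_j\,{\cal A}_0=0 .
\end{equation}
At fixed on-shell momenta with $q=\sum k_i$, every generic null vector $p$ defines a point of our surface. The amplitude ${\cal A}_0$ depends on $p$ only through an overall factor, which comes from the phases of the helicity states. Equation~(\ref{allp}) must therefore hold for all null $p$.

We write $2p\cdot k_i=\langle pi\rangle[ip]$, multiply by $\langle pi\rangle[jp]$, and set $|p\rangle=|i\rangle$ and $|p]=|j]$. Only the pair $(i,j)$ survives, so $\T_i\cdot\T_j\,{\cal A}_0=0$ for every pair. Summing over the pairs and using color conservation gives
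\begin{equation}
\Big(C_a-\sum_iC_i\Big){\cal A}_0=0 .
\end{equation}
Since $\sum_iC_i\ge3C_F>C_A\ge C_a$, this forces ${\cal A}_0=0$.

However, with all partons counted as outgoing, $|H|\le n-3$ means that there are at least two partons of each helicity sign. Such a tree amplitude is not identically zero. Indeed, soft-gluon limits and collinear $q\bar q$ limits~\cite{Dixon} remove one parton at a time while keeping two of each sign, and end at a nonvanishing four-parton amplitude. This contradiction shows that ${\cal C}\ne0$ at generic jet momenta, and completes the proof of the converse.

\subsection{Recalculation of the dijet amplitudes}

For $n=2$ every nonvanishing helicity set is extremal. With $k_1=-k_2=k$, Eq.~(\ref{main}) becomes
\begin{equation}
\label{dijetall}
\langle{\cal M}\rangle=-\int_{|l|>|k|}\frac{d^2l}{(2\pi)^2}\,\big\langle\tilde U(l)\otimes\tilde U(-l)\big\rangle\,\Psi_2(k),
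\end{equation}
and for two exchanged gluons
\begin{equation}
\label{dijet}
\langle{\cal M}\rangle=\frac{4\pi^2\alpha_s}{N_c^2-1}\,\T_1\cdot\T_2\;{\cal I}(k_T^2)\,\Psi_2(k).
\end{equation}
For $N_c=3$ the color factor $\T_1\cdot\T_2=\frac12(C_a-C_1-C_2)$ is $1/6$ for $g\to q\bar q$, and $-3/2$ for $q\to qg$ and $g\to gg$. It is zero for photon emission by a quark, in agreement with Ref.~\cite{KST}. We regard these two-jet formulas as a check, since they are special cases of known eikonal amplitudes~\cite{NZ,NSS,NSZ,KST,HMMS}.

They differ from the amplitudes of Ref.~\cite{YC}. With $z=z_1$ and $z'=1-z$, those contain further terms with the shifted momenta $k-zl$ and $k+z'l$, which lead to ${\cal I}(k_T^2/z^2)$ and ${\cal I}(k_T^2/z'^2)$. Such momenta arise when one gluon couples to the incident parton and the other to a daughter.

Let the first gluon carry the momentum $\beta p+l_T$, and let the second couple to daughter 1. In light-cone gauge the numerator does not depend on $\beta$, and the two propagators give
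\begin{equation}
\int\frac{d\beta}{(\beta s-|l|^2+i0)\;z\,(\beta s-M'^2+i0)}=0,\qquad
M'^2=\frac{|k|^2}{z'}+\frac{|k+l|^2}{z}.
\end{equation}
Both poles lie on the same side of the contour, so the two cuts of the graph cancel. The same is true for daughter 2. The further terms are therefore absent when the gluon distribution is taken equal on the two cuts, as it is both here and in Ref.~\cite{YC}.

\section{Results for the cross sections}

Inserting Eq.~(\ref{dijet}) in Eq.~(\ref{xs}), we obtain
\begin{equation}
\frac{d\hat\sigma}{dz\,dk_T^2\,dt}\Big|_{t=0}=\frac{2\pi^2\alpha_s^3}{(N_c^2-1)^2}\,(\T_1\cdot\T_2)^2\,P(z)\,\frac{{\cal I}^2(k_T^2)}{k_T^2},
\end{equation}
where $P(z)$ is the Altarelli--Parisi splitting function. For $N_c=3$ and $0<z<1$ this is $\pi^2\alpha_s^3\,{\cal I}^2/k_T^2$ times
\begin{equation}
\label{three}
\frac{z^2+z'^2}{2304},\qquad \frac3{32}\,\frac{1+z'^2}{z},\qquad \frac{27}{128}\,\frac{(1-zz')^2}{zz'}
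\end{equation}
for $gp\to q\bar qp$, $qp\to qgp$ and $gp\to ggp$, respectively. The first entry is for one flavor. In the second, $z$ is the gluon fraction. The third includes the factor $1/2$ for identical gluons.

If only its ${\cal I}(k_T^2)$ term is kept, the $gp\to q\bar qp$ cross section of Ref.~\cite{YC} agrees with Eq.~(\ref{three}), including the normalization. For constant $f$, the further terms of that paper multiply the three amplitudes by
\begin{equation}
1+9z^3+9z'^3,\qquad 1+\tfrac19z^3-z'^3,\qquad 1-z^3-z'^3 .
\end{equation}
Removing them lowers the quark dijet rate at $z=1/2$ by the factor $(13/4)^2\approx10.6$. The other two factors vanish as $z\to0$. Removing them restores the spectrum $dz/z\simeq dM_X^2/M_X^2$ of soft gluon emission at fixed $k_T$.

For $n\ge3$ the helicity sum contains both kinds of amplitude. The extremal part is given completely by Eqs.~(\ref{xs}), (\ref{M}) and (\ref{two}), and is quadratic in the hard tail of $f$. The remaining part has the leading logarithmic term given by Eqs.~(\ref{log}) and (\ref{C}). It is proportional to $[xg(x,\mu^2)]^2$, with a coefficient that is positive at generic jet momenta by Sec.~II\,D, and it dominates when $xg\gg f$. Among the unpolarized forward rates for massless jets, the dijet rate is thus the only one free of the integrated gluon distribution.

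\section{Conclusions}

We have extended the helicity amplitude calculation of coherent diffraction from two jets and two exchanged gluons to any number of both. For extremal helicities the amplitude is given by Eq.~(\ref{B}), and at $t=0$ it satisfies the exact relation~(\ref{main}). The cancellation of soft exchange follows from holomorphy in the jet momenta, rotational invariance and the unitarity of the Wilson lines. It holds at every twist and at finite $N_c$. For all other nonvanishing helicity sets it fails already with two exchanged gluons, because the vacuum tree amplitude is nonzero.

We have not reduced the coefficient ${\cal C}$ of the non-extremal sets to a compact form, and our results do not cover projectile loops. A comparison with collider data would also require the spectator interactions and an integration over $t$. For an incident real photon there are no spectators, and Eqs.~(\ref{main}) and (\ref{two}) apply directly.

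\end{document}
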